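\documentclass[10pt, twocolumn, pre, aps]{revtex4-1}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{All Exact Recursion Relations of Frustrated Ising Hierarchical Lattices and\\
Universal Multifractal Spin-Glass Chaos Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalization-group transformations of frustrated Ising models on hierarchical lattices are completely determined. A function of $t=\tanh J$ is the exact recursion relation of such a lattice if and only if it maps $(-1,1)$ into itself and is a ratio $A/B$ of integer polynomials with $A(0)=0$, $B(0)=1$. Planar lattices suffice. As a consequence, the multifractal projection of data onto spin-glass chaos, previously carried out by numerical fits to music and brain signals, is proved to be universal. Every finite positive signal is reproduced to any accuracy by a chaotic trajectory, whose Lyapunov exponent can be chosen independently. The temperatures at which the renormalized interaction reverses its trend give a second spectrum, which survives the limit of infinite series length. These spectra are dense among all concave multifractal spectra.
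\end{abstract}
\maketitle

\section{Introduction: The Range of Spin-Glass Chaos as a Classification Standard}

A family of solvable models can serve as a standard for complex data only as far as its own behaviors extend. Frustrated Ising models on hierarchical lattices \cite{BerkerOstlund,Griffiths} are exactly solvable and show chaos under rescaling \cite{McKay,Aral}. Artun, Ke\c{c}o\u{g}lu, T\"urko\u{g}lu, and Berker \cite{Artun} proposed this chaos as such a standard. They fitted the multifractal spectra of 80 music tracks and of brain signals by those of chaotic trajectories, in the five-index family of lattices of Ref.~\cite{McKay}, and suggested that the method applies to complex data in general. Which spectra can be reached, and how accurately, was left undetermined.

Here we answer this question for the full class of frustrated hierarchical lattices, by first finding every recursion relation that the class contains.

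Recursion relations of hierarchical lattices are known to be rational maps \cite{Derrida,DeSimoi}. Theorem 1 below is the converse, for Ising bonds of strength $\pm J$. Related realization results are of a different kind. Series and parallel connections are commonly used to produce a desired interaction at one temperature \cite{Goldberg}. Universal spin models simulate other models, up to an energy cutoff, through adjustable interactions \cite{Cuevas,Reinhart}. Recently, Hayakawa \cite{Hayakawa} has encoded postselected computations, approximately and at fixed temperature, in a two-spin correlation of a $\pm J$ model. A recursion relation requires one finite graph that is exact at all temperatures. The closest analog known to us is the theorem of Mossel and Peres \cite{Mossel}, that finite automata turn a coin of unknown bias into a new coin by exactly the rational self-maps of $(0,1)$ with rational coefficients. Their construction rejects unwanted outcomes. This is unavailable here, since every spin configuration has positive weight.

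On the spin-glass side, the strength of chaos has been varied numerically through frustration \cite{Ilker}, and multifractal correlations have been found in simulations \cite{Janus}. Measures with prescribed spectra have been constructed abstractly by Barral \cite{Barral}. Our spectra are produced by Ising models.

The results are stated in Secs.~II--IV and proved in the Appendices.

\section{Frustrated Hierarchical Lattices: The Complete Set of Exact Recursion Relations}

Take a finite graph with two terminal sites $a,b$, multiple bonds being allowed, and the Hamiltonian
\begin{equation}
-\beta\mathcal{H}=J\sum_{\langle ij\rangle}\epsilon_{ij}s_is_j ,
\end{equation}
with $s_i=\pm1$ and fixed signs $\epsilon_{ij}=\pm1$. As in Refs.~\cite{McKay,Artun}, a negative bond is a $J$ bond followed by an infinite antiferromagnetic bond, which only reverses the sign. The hierarchical lattice is built by repeatedly replacing each $J$ bond by the graph. With $t=\tanh J$ and temperature $T=1/J$, summation over the internal spins gives the exact recursion relation
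\begin{equation}
t'=R(t)=\langle s_as_b\rangle .
\end{equation}

\begin{theorem}
A function $R$ is the recursion relation of such a lattice if and only if $|R(t)|<1$ for $-1<t<1$ and
\begin{equation}
R=A/B,\quad A,B\in\Z[t],\quad A(0)=0,\ B(0)=1 .
\label{adm}
\end{equation}
The graph can be chosen planar, with both terminals on the outer face. If $R'(0)=0$, it can be chosen with no bond joining the terminals, so that the length rescaling factor is at least $2$.
\end{theorem}

Necessity follows from the high-temperature expansion. Give each bond the weight $\epsilon_{ij}t$. Then $B$ is the sum over the subgraphs with all degrees even, and $A$ is the sum over those with odd degree at $a$ and $b$ only. Positivity of the Boltzmann weights gives $|R|<1$. Also, $R'(0)$ is the signed number of bonds joining $a$ to $b$, and when it vanishes these bonds cancel in pairs. Sufficiency is the substance of the theorem and is proved in Appendix A.

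Thus one may write down the desired dynamics first, with the assurance that a lattice exists. For example, $t'=t^2/(1-8t+18t^2)$ is an exact recursion relation. On the band $1/t=4+2\cos\theta$ it is the doubling map $\theta'=2\theta$.

\section{Chaotic Spin-Glass Projection of Any Finite Signal}

Divide a positive series into boxes of $l$ consecutive terms, dropping an incomplete last box. Let $P_i(l)$ be the fraction of the total sum in box $i$, and put
\begin{equation}
\begin{gathered}
Z(q,l)=\sum_iP_i(l)^q,\\
M_\alpha=\partial_q\ln Z,\qquad M_f=qM_\alpha-\ln Z .
\end{gathered}
\end{equation}
The Chhabra-Jensen spectrum \cite{Chhabra} consists of the slopes $\alpha(q)$ and $f(q)$ of $M_\alpha$ and $M_f$ against $\ln l$. In Ref.~\cite{Artun} it is evaluated on the trajectory $J_0,J_1,\dots$ after an initial segment is discarded. The strength of chaos is the Lyapunov exponent $\lambda=\lim n^{-1}\ln|dJ_n/dJ_0|$.

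\begin{theorem}
Let a signal $a_1,\dots,a_N>0$, a number $n_0\ge0$ of discarded iterations, and numbers $\lambda_0,T_1,\varepsilon>0$ be given. There are a planar hierarchical lattice and a constant $\gamma>0$ such that, for every starting temperature $0<T<T_1$,
\begin{equation}
\Big|\ln\frac{J_{n_0+k}}{\gamma a_k}\Big|\le\varepsilon,\qquad k=1,\dots,N .
\label{track}
\end{equation}
For almost every such $T$, the exponent $\lambda$ exists, is positive, and satisfies $|\lambda-\lambda_0|\le\varepsilon$.
\end{theorem}

The proof is in Appendix B. By Eq.~(\ref{track}), all box fractions of the trajectory and of the signal agree within factors $e^{\pm2\varepsilon}$. Their values of $\ln Z(q,l)$ differ by at most $2\varepsilon|q|$, for every $q$ and every box size. The residual of the spectral fit can therefore be made arbitrarily small, for any signal and any bounded range of $q$.

The theorem also shows that the spectrum of a signal does not determine the strength of the fitting chaos. A fitted Lyapunov exponent has meaning only relative to a chosen subfamily of lattices, such as that of Ref.~\cite{Artun}.

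The trajectory spectrum has a further limitation. Suppose that $0<J_-\le J_k\le J_+$, and put $\kappa=\ln(J_+/J_-)$. For $N=2^n$ and $l=1,2,4,\dots,N$, each $P_i$ is within a factor $e^\kappa$ of $l/N$, and each $P_i^q/Z$ is within a factor $e^{|q|\kappa}$ of $l/N$. So $M_\alpha$ and $M_f$, which are weighted means of the logarithms of these quantities, differ from $\ln(l/N)$ by at most $\kappa$ and $|q|\kappa$. The standard deviation of $\ln l$ exceeds $(\ln N)/\sqrt{12}$, and the Cauchy-Schwarz inequality bounds the least-squares slopes:
\begin{equation}
|\alpha-1|\le\frac{\sqrt{12}\,\kappa}{\ln N},\qquad
|f-1|\le\frac{\sqrt{12}\,|q|\kappa}{\ln N}.
\end{equation}
On a fixed band the spectrum thus shrinks to a point as the trajectory is lengthened. This is an instance of the known finite-size multifractality \cite{Bouchaud,Drozdz}. We now give a projection without this defect.

\section{Chaotic Spin-Glass Projection with Length-Independent Multifractal Spectra}

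In a chaotic phase, $J_n$ oscillates as a function of the starting temperature, ever more rapidly as $n$ grows. Call the zeros of $dJ_n/dT$ the \textit{reversal temperatures}. In a closed temperature interval $W$, the gaps between consecutive reversal temperatures form a positive series, of length $L_n$. We apply the same box counting to this series. The sign $\asymp$ denotes equality up to factors bounded away from $0$ and $\infty$, uniformly in $l$ and in large $n$.

\begin{theorem}
Let $a_1,\dots,a_N>0$ with $N\ge2$, let $p_i=a_i/\sum_ja_j$, and let $T_1,\varepsilon>0$. There are a planar hierarchical lattice, with $\lambda>0$ at almost every $T<T_1$, and a concave real-analytic function $\tau$, such that for every closed interval $W\subset(0,T_1)$ of positive length the gap series obeys $L_n\asymp N^n$ and
\begin{equation}
Z(q,l)\asymp(l/L_n)^{\tau(q)},\qquad 1\le l\le L_n ,
\label{scaling}
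\end{equation}
for each real $q$. As $l/L_n\to0$, the ratios of $M_\alpha$ and $M_f$ to $\ln(l/L_n)$ tend to $\tau'(q)$ and $q\tau'(q)-\tau(q)$. Moreover,
\begin{equation}
\Big|\tau(q)+\log_N\sum_ip_i^q\Big|\le\varepsilon|q|\quad\text{for all real }q .
\label{match}
\end{equation}
\end{theorem}

The function $\tau$ is a property of the lattice alone, independent of the interval $W$ and of any series length. The function $-\log_N\sum p_i^q$ is the slope of $\ln Z$ for the signal between $l=1$ and $l=N$, and is the usual exponent \cite{Halsey} when the signal obeys scaling. If scaling sets in only above some box size, the theorem is applied to the box sums at that size.

The range of this projection can be described completely. By a \textit{concave spectrum} we mean a continuous concave function $f(\alpha)\ge0$, on a compact subinterval of $(0,\infty)$, with $\max f=1$ and $\max(f-\alpha)=0$. Put $\tau_f(q)=\min_\alpha[q\alpha-f(\alpha)]$.

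\begin{theorem}
Each $\tau$ constructed in Theorem 3 equals $\tau_f$ for a concave spectrum $f$. Conversely, for every concave spectrum $f$ and every $\varepsilon>0$, one of these lattices has
\begin{equation}
|\tau(q)-\tau_f(q)|\le\varepsilon(1+|q|)\quad\text{for all real }q .
\end{equation}
\end{theorem}

Both theorems are proved in Appendix C. There are only countably many finite graphs, so approximation cannot be replaced by equality for all $f$.

\section{Conclusion}

The elementary constraints from the high-temperature expansion and from positivity are the only constraints on the recursion relations of $\pm J$ Ising hierarchical lattices. It follows that spin-glass chaos fits every finite positive signal and, in a length-independent form, every concave multifractal spectrum.

These are existence results. The graphs constructed are very large, are not claimed to lie in the five-index family of Refs.~\cite{McKay,Artun}, and have their chaotic bands at weak renormalized coupling. No data have been analyzed here. The size of the smallest graph that reaches a given accuracy remains open, and would itself be a natural measure of the complexity of a signal.

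\appendix

\section{Construction of the Graph from the Recursion Relation}

A bridge graph adds two correlations exactly, but attenuates the sum. The difficulty is that the attenuation accumulates with the number of additions. We stop the accumulation by keeping the correlations on a sphere, and then reduce the general case to sums of squares.

\subsection{Elementary connections and a norm}

Let $\cT$ be the set of terminal correlations, as rational functions of $t$, of planar signed graphs with both terminals on the outer face. It contains $t$. If $u,v,w\in\cT$, then $\cT$ contains
\begin{equation}
-u,\quad uv,\quad u\oplus v=\frac{u+v}{1+uv},\quad c(w)(u+v),
\label{ops}
\end{equation}
where $c(w)=w/(1+w^2)=w\oplus(-w^3)\in\cT$. The first three come from reversing the bonds at one terminal and from series and parallel connection. In particular $0\in\cT$. For the fourth, take a Wheatstone bridge with internal sites $1,2$. Place $u$ on $a1$, $v$ on $a2$, $w$ on both $1b$ and $2b$, and $-w^2$ on $12$. Its correlation is
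\[
\frac{(u+v)w(1-w^2)}{1-uvw^2-w^4+uvw^2}=c(w)(u+v).
\]

The corresponding Boltzmann ratios $e^{2J'}$ form the multiplicative group
\[
\cS=\{(1+u)/(1-u):u\in\cT\}.
\]
Let $\bar\cT=\cT\cup\{\pm1\}$, and let $\cA$ be the ring of finite sums of elements of $\bar\cT$. Write $c=c(t)$. For $x\in\cA$ define
\begin{equation}
\|x\|=\inf\Big\{\sum_i2^{-k_i}:\ x=\sum_ic^{k_i}u_i\Big\},
\end{equation}
over finite sums with $u_i\in\bar\cT$ and integers $k_i\ge0$. This norm is subadditive and submultiplicative, with $\|c\|\le1/2$ and $\|u\|\le1$ on $\bar\cT$. Below, a bound on the norm of a function includes the assertion that it lies in $\cA$.

\begin{lemma}
(a) If $\|x\|<1/2$, then $x\in\cT$.

(b) If $u,w\in\cT$, then $\|1/(1+w^2)\|\le2$ and $\|1/(1+c(w)u)\|\le16$.

(c) If $\|x\|<1/4$, then $\|1/(1+x)\|\le4/3$ and $1+2x\in\cS$.

(d) If $y,y'\in\cS$, then $\|2y/(y+y')\|\le2$.
\end{lemma}

\begin{proof}
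(a) This is the tree construction behind Kraft's inequality. Take a representation of weight below $1/2$ and absorb one factor $c$ into each $u_i$. Now all $u_i\in\cT$ and $\sum2^{-k_i}\le1$. Let $k>0$ be the largest exponent. If it occurs an odd number of times, the weight is an odd multiple of $2^{-k}$, and we may add the term $c^k\cdot0$ without exceeding weight $1$. Merge these terms in pairs, using $c^ku+c^kv=c^{k-1}[c(u+v)]$ and Eq.~(\ref{ops}). The weight is unchanged. Repeating, we reach a single term with $k=0$.

(b) The first bound follows from $1/(1+w^2)=1-wc(w)$. For $u,v\in\cT$, the function
\[
\frac{1-v^2}{1+uv}=1-v(u\oplus v)
\]
has norm at most $2$. The choice $v=w$, $u=-w^5$ gives $\|1/(1+w^2+w^4)\|\le2$. Hence $1/(1-c(w)^2)=(1+w^2)^2/(1+w^2+w^4)$ has norm at most $8$. The choice $v=c(w)$ now gives the second bound.

(c) Here $\|x/c\|<1/2$, so $x\in c\cT$ by (a), and $1/(1+x)\in\cA$ by (b). The identity $1/(1+x)=1-x/(1+x)$ bounds its norm by $1/(1-\|x\|)$. Then $u=x/(1+x)$ lies in $\cT$ by (a), and $(1+u)/(1-u)=1+2x$.

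(d) Since $y/y'\in\cS$, we have $(y-y')/(y+y')\in\cT$. Add $1$.
\end{proof}

\subsection{Motion on a sphere}

For an ideal $I$ of $\cA$, let $H_n(I)$ denote the statement
\[
\Big\|\frac1{1+u_1^2+\dots+u_n^2}\Big\|\le64\quad\text{for all }u_j\in I\cap\cT .
\]
For $r\in\cA^n$ and an integer $k\ge13$, put $D(r)=1+\sum r_j^2$ and define the stereographic image
\begin{equation}
u(r)=(u_0,\dots,u_n)=\frac{2c^k}{D(r)}\,(1,r_1,\dots,r_n).
\end{equation}
It lies on the sphere $\sum_{j=0}^nu_j^2=2c^ku_0$.

\begin{lemma}
Assume $H_n(I)$, and that all components of $u(r)$ lie in $I\cap\cT$. Then $D(r')/D(r)\in\cS$ for every $r'\in r+2c^{2k}\cA^n$.
\end{lemma}

\begin{proof}
Any such $r'$ is reached in finitely many steps of the form $r'=r+2c^{2k}v\,\mathbf{e}_i$, with $v\in\bar\cT$ and $\mathbf{e}_i$ a coordinate vector, $i\ge1$. It suffices to treat one step and to show that $u(r')$ again has components in $I\cap\cT$. With $u=u(r)$,
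\[
\frac{D(r')}{D(r)}=1+2x,\qquad x=c^kvu_i+c^{3k}v^2u_0 .
\]
Since $\|x\|\le2^{1-k}$, Lemma 1(c) gives $1+2x\in\cS$ and $\|1/(1+2x)\|\le4/3$. The displacement
\[
d=u(r')-u=\frac{2c^{2k}vu_0\,\mathbf{e}_i-2xu}{1+2x}
\]
therefore has components $d_j\in I$ with $\|d_j\|\le2^{3-k}$.

Fix $j$ and let $E=1+\sum_{m\ne j}u_m^2$. The equation of the sphere gives
\[
1-u_j^2=E\,(1-2c^ku_0/E).
\]
By $H_n(I)$, we have $\|1/E\|\le64$ and $\|2c^ku_0/E\|\le2^{7-k}$. So $\|1/(1-u_j^2)\|\le2^7$, and $e=d_j/(1-u_j^2)$ has norm at most $2^{10-k}\le1/8$. Then $e/(1-u_je)$ has norm at most $1/6$ and lies in $\cT$. Finally,
\[
u_j+d_j=u_j\oplus\frac{e}{1-u_je}\in\cT .
\]
Membership in $\cT$ restores the bound $\|u_j+d_j\|\le1$, so the same estimates hold at the next step.
\end{proof}

\begin{lemma}
(a) If $g\in2c^{26}\cA$, then $1-g+g^2\in\cS$.

(b) For $n=2,4,8,\dots$ there are ideals $I_n=2c^{K_n}\cA$, with $K_n$ increasing, such that any two sums $\sigma,\sigma'$ of $n$ squares of elements of $I_n$ satisfy $1+\sigma\in\cS$ and
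\begin{equation}
\Big\|\frac{1}{1+\sigma+\sigma'}\Big\|\le4,\qquad
\Big\|\frac{2\sigma}{1+\sigma+\sigma'}\Big\|\le6 .
\label{sos}
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\cT$ we have $uc(u)\in\cT$, whose Boltzmann ratio is $1+2u^2\in\cS$. Since $1+2u^2=(1+u^2)(1+uc(u))$, Lemma 1(b) bounds the norm of its inverse by $32$. Lemma 1(d), with $y=1+2u_1^2$ and $y'=1+2u_2^2$, then proves $H_2(\cA)$.

(a) Apply Lemma 2 with $k=13$ and $r=(0,1)$, for which $D=2$ and $u=(c^k,0,c^k)$. For $r'=(g,1-g)$, the ratio $D(r')/D(r)$ is $1-g+g^2$.

(b) Suppose $H_n(I)$ holds and $2c^k\in I$ with $k\ge13$. At $r=0$ the components of $u=(2c^k,0,\dots,0)$ lie in $I\cap\cT$. Lemma 2 gives $1+\sigma\in\cS$, with $K_n=2k$. Since $n$ is even and $2(x^2+y^2)=(x+y)^2+(x-y)^2$, the functions $2\sigma$, $2\sigma'$, $4\sigma$ are also sums of $n$ squares from $I_n$. Apply Lemma 1(d) to the pairs $(1,1+4\sigma)$ and $(1+2\sigma,1+2\sigma')$:
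\[
\Big\|\frac1{1+2\sigma}\Big\|\le2,\qquad
\Big\|\frac{1+2\sigma}{1+\sigma+\sigma'}\Big\|\le2 .
\]
Multiplication gives the first bound in Eq.~(\ref{sos}), and subtraction then gives the second. The first bound implies $H_{2n}(I_n)$, so the induction continues.
\end{proof}

\subsection{Positive functions}

The ideal $I_n$ shrinks as the number of squares grows. We compensate by passing to a high odd power, which raises the divisibility without changing the number of squares.

\begin{lemma}
Let $\Phi\in\Z[t]$ be positive on $[-1,1]$, let $E$ be a product of factors of the form $1+t^{2m}$ with $m\ge1$, and let $g=2c^{26}\Phi/E^2$. Then $1+g\in\cS$.
\end{lemma}

\begin{proof}
By Lemma 1(b), $1/E\in\cA$. Choose $j\ge0$ with $4^{-j}<\Phi$ on $[-1,1]$, and put $w=1-4c^6t^{2m}$. Consider the polynomial
\begin{align*}
\Pi&=(1+t^2)^6(\Phi-4^{-j}w)\\
&=(1+t^2)^6(\Phi-4^{-j})+4^{1-j}t^{2m+6}.
\end{align*}
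The first term is positive on an interval $[-\rho,\rho]$ with $\rho>1$, and for large $m$ the second dominates outside it. Fix such an $m$, so that $\Pi$ has degree $2d=2m+6$ and is positive on the real line.

We write $\Pi$ as a sum of squares by a standard rounding argument \cite{Chevillard}. For small $\eta>0$, the polynomial $\Pi-\eta\sum_{i=0}^dt^{2i}$ is nonnegative, and so equals $X^2+Y^2$ for real polynomials of degree at most $d$. Replace the coefficients of $X,Y$ by nearby dyadic rationals. Then $\Pi-X^2-Y^2$ has dyadic coefficients, the even ones near $\eta$ and the odd ones near $0$. The identity
\[
\pm2t^{2i+1}=(t^i\pm t^{i+1})^2-t^{2i}-t^{2i+2}
\]
makes it a combination of squares with nonnegative dyadic coefficients. Hence $4^\mu\Pi$ is a sum of squares in $\Z[t]$ for some $\mu\ge j$. Dividing by $(1+t^2)^6$,
\[
4^\mu\Phi=4^{\mu-j}w+\sum_{i=1}^sb_i^2,\qquad b_i\in\cA .
\]

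Fix a power of two $n\ge2s$. Let $\nu$ be a power of three, so large that
\[
h=\frac{g^{(\nu-1)/2}c^{13}}{2^\mu E}\in I_{2n}.
\]
This is possible because $g\in2c^{26}\cA$. Then $g^\nu=2h^24^\mu\Phi=w\sigma+\sigma'$, where
\[
\sigma=2(2^{\mu-j}h)^2,\qquad\sigma'=2\sum_i(hb_i)^2
\]
are each sums of $n$ squares from $I_{2n}\subset I_n$. By Lemma 3(b), $Q=1+\sigma+\sigma'\in\cS$. Moreover,
\[
1+g^\nu=Q\,(1+2x),\qquad x=-c^6t^{2m}\,\frac{2\sigma}{Q},
\]
and $\|x\|\le6/64$ by Eq.~(\ref{sos}). So $1+g^\nu\in\cS$. Finally, $1+g^\nu$ is the product of $1+g$ and the factors $1-g^i+g^{2i}$ with $i=1,3,9,\dots,\nu/3$. These factors lie in the group $\cS$ by Lemma 3(a), and hence so does $1+g$.
\end{proof}

\subsection{Proof of sufficiency in Theorem 1}

Consider the ratios $y=F_1/F_2$, positive and finite on $(-1,1)$, with $F_i\in\Z[t]$, $F_i(0)=1$, and $F_1\equiv F_2$ modulo $2$. They form a group, which contains $\cS$ by the necessity part of the theorem. It also contains $(1+R)/(1-R)=(B+A)/(B-A)$. We show that every such $y$ lies in $\cS$, and for this we may multiply $y$ freely by elements of $\cS$. By Gauss's lemma, cancelling common factors of $F_1,F_2$ preserves the stated properties, and we always do so.

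\textit{Endpoints.} The correlations $t$ and $t(t\oplus t^2)$ have Boltzmann ratios
\[
\frac{1+t}{1-t}\quad\text{and}\quad\frac{1-t+2t^2}{1-t}.
\]
A power of the first removes any zero or pole of $y$ at $t=-1$. A power of the second then does so at $t=1$. Thus we may assume $F_1,F_2>0$ on $[-1,1]$.

\textit{Low orders.} The Taylor coefficients of $y-1$ are even integers. Multiply successively by powers of $(1+c^j)/(1-c^j)=1+2t^j+\cdots$, for $j=1,\dots,25$. This gives $F_1\equiv F_2$ modulo $2t^{26}$, and preserves positivity on $[-1,1]$.

\textit{Separation of numerator and denominator.} In the finite ring $\Z[t]/(2,F_2)$ the element $t$ is a unit. Hence $1+t^{2m}=F_2U_1+2U_2$ for some $m\ge1$ and $U_1,U_2\in\Z[t]$. Since $F_2(0)=1$, there is $U_3\in\Z[t]$ with $F_2U_3\equiv U_2$ modulo $t^{26}$. For an integer $M$, put $U=U_1+2U_3+2Mt^{26}$. Then
\[
F_1U\equiv F_2U\equiv1+t^{2m}\pmod{2t^{26}}.
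\]
As $U(0)=1$, a large $M$ makes $U>0$ on $[-1,1]$. Thus $y=z_1/z_2$, where each $z_i=F_iU/(1+t^{2m})$ is positive on $[-1,1]$. Since $t=c(1+t^2)$, each has the form
\[
z=1+2c^{26}\Phi/E^2,
\]
with $\Phi\in\Z[t]$ and $E$ as in Lemma 4.

\textit{Positivity.} This form is preserved under multiplication by $1+2c^{26}$, which lies in $\cS$ by Lemma 1(c). The function $c^{-26}\ln z$ is continuous on $[-1,1]$ and has the sign of $\Phi$. Each multiplication raises it by at least $1$. After finitely many multiplications $\Phi>0$ on $[-1,1]$, and Lemma 4 applies. So $z_1,z_2\in\cS$, and $y\in\cS$. \qed

\section{Construction of Chaotic Bands}

A \textit{fold} of degree $m\ge1$ is a smooth odd function $G$ on the real line with $G'>0$ and $G(\theta+2\pi)=G(\theta)+2\pi m$. It defines the interval map $\cos\theta\mapsto\cos G(\theta)$, which for $G=m\theta$ is the classical Chebyshev map. Its \textit{nodes} are $\theta_i=G^{-1}(i\pi)$, with $0=\theta_0<\dots<\theta_m=\pi$. Call $G$ \textit{rational} if all $\cos\theta_i$ are rational and $G$ is linear near $0$ and $\pi$.

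\begin{lemma}
Let $\Delta_1,\dots,\Delta_d$ be disjoint closed intervals in $(0,\infty)$ with rational endpoints, parametrized as $x=x_k+\rho_k\cos\theta$. Let $G_1,\dots,G_d$ be rational folds, $0<t_1<1$, and $\eta>0$. For suitable, arbitrarily large $M$, there is a planar lattice with $R'(0)=0$ such that, with the bands placed at $t=1/(Mx)$:

(i) $R$ maps $\Delta_k$ onto $\Delta_{k+1}$, cyclically, by a fold $\tilde G_k$ with the nodes of $G_k$ and $|\ln\tilde G_k'-\ln G_k'|\le\eta$;

(ii) $R$ maps $[t_1,1]$ into the interior of the band $\Delta_1$, with nonzero derivative.
\end{lemma}

\begin{proof}
Choose $M$ so that all bands lie in $0<t<t_1$ and every node is at a point $t=1/n_i$ with $n_i$ an integer. The maps given by the $G_k$ are smooth up to the endpoints of the bands. Extend them to a smooth $\phi_0:[-1,1]\to(0,1)$ that satisfies (ii).

Approximate $\phi_0$ in $C^2$ by a polynomial with rational coefficients. Add a small Hermite interpolation polynomial, so that the result $\phi$ has the values of $\phi_0$ at all nodes and zero derivative at the interior nodes. The interpolation data are rational, so $\phi$ has rational coefficients, and we may assume $|\phi|<1$ on $[-1,1]$. Put
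\begin{equation}
R(t)=\frac{Kt^2\,\phi(t)}{Kt^2+\prod_i(1-n_it)^2},
\end{equation}
where the positive integer $K$ clears the denominators of $\phi$. This function satisfies Eq.~(\ref{adm}), $|R|<1$, and $R'(0)=0$. By Theorem 1 it is a recursion relation. It has the values and first derivatives of $\phi$ at the nodes. As $K\to\infty$, it tends to $\phi$ in $C^2$ away from $t=0$. In particular (ii) holds.

It remains to check (i). Write the map between two bands as $\psi(\xi)$, with $\xi=\cos\theta$. For a fold,
\[
G'(\theta)^2=\omega(\xi),\qquad
\omega=\frac{(1-\xi^2)\,\psi'(\xi)^2}{1-\psi(\xi)^2}.
\]
Near an interior node $\xi_i$, the quotients $\psi'/(\xi-\xi_i)$ and $2[\psi-\psi(\xi_i)]/(\xi-\xi_i)^2$ are averages of $\psi''$, which is nonzero there. Near $\xi=\pm1$, the quotient $[\psi-\psi(\pm1)]/(\xi\mp1)$ is an average of $\psi'$, which is nonzero there. So a smooth $C^2$-small perturbation $\tilde\psi$ with the same node data is still monotone between nodes, and its $\tilde\omega$ is smooth, positive, and uniformly close to $\omega$. The function
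\[
\tilde G(\theta)=\int_0^\theta\sqrt{\tilde\omega(\cos\theta')}\,d\theta'
\]
then increases by $\pi$ between consecutive nodes and satisfies $\cos\tilde G(\theta)=\tilde\psi(\cos\theta)$. It is the required fold.
\end{proof}

We always take $t_1=\tanh(1/T_1)$, so that $J_k$ lies in band $k$ modulo $d$ for all $k\ge1$ and $T<T_1$. Suppose that the return map $\hat G=\tilde G_d\circ\dots\circ\tilde G_1$ has $\hat G'>1$. A smooth expanding circle map has an ergodic invariant probability measure $\mu$ with a positive continuous density \cite{Krzyzewski}. On the bands $|dJ/d\theta|\asymp|\sin\theta|$. Hence $\ln|dJ_n/dJ_0|$ is the sum of the $\ln\tilde G_k'$ along the orbit, plus $\ln|\sin\theta^{(n)}|$, plus a term bounded in $n$. Here $\theta^{(n)}$ is the angle of $J_n$. Under $\mu$ these angles have uniformly bounded densities, so the Borel-Cantelli lemma gives $n^{-1}\ln|\sin\theta^{(n)}|\to0$ almost everywhere. By the ergodic theorem and (ii),
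\begin{equation}
\lambda=\frac1d\int\ln\hat G'\,d\mu>0
\label{lyap}
\end{equation}
for almost every $T<T_1$.

\begin{proof}[Proof of Theorem 2]
Let $0<3\eta<\min(\varepsilon,\lambda_0)$. Choose a multiple $d$ of $N$ and an integer $m\ge2$ with $|d^{-1}\ln m-\lambda_0|\le\eta$. By moving the nodes of $m\theta$ slightly, obtain a rational fold $G_1$ with $|\ln G_1'-\ln m|\le\eta$. Put $G_k(\theta)=\theta$ for $k>1$. Take disjoint short intervals $\Delta_k$ on which $|\ln(xa_{k-n_0})|\le\varepsilon/2$, the index of $a$ being read modulo $N$, and apply Lemma 5.

Since $M\tanh^{-1}[1/(Mx)]\to1/x$ uniformly on the bands, Eq.~(\ref{track}) holds with $\gamma=1/M$ for large $M$. Also $|d^{-1}\ln\hat G'-\lambda_0|\le3\eta$ everywhere. So $\hat G'>1$, and Eq.~(\ref{lyap}) gives the statement on $\lambda$.
\end{proof}

\section{Calculation of the Multifractal Spectra of the Reversal Temperatures}

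\begin{proof}[Proof of Theorem 3]
\textit{The lattice.} Change the $p_i$ slightly, so that the angles $\theta_i=\pi(p_1+\dots+p_i)$ have rational cosines. This changes $\ln\sum p_i^q$ by at most an arbitrarily small multiple of $|q|$. Take the piecewise linear function through the points $(\theta_i,i\pi)$, whose slopes are $1/p_i>1$. Smooth its corners within distance $\delta$, keeping the values $i\pi$ and keeping the slope between $1/\max p_i$ and $2/\min p_i$. Extended by symmetry, this is a rational fold of degree $N$. Apply Lemma 5 with $d=1$ and small $\eta$, and call the resulting fold $G$. Then $G'>1$, and $\lambda>0$ by Eq.~(\ref{lyap}).

\textit{Scaling.} We use the standard bounded-distortion method for expanding maps \cite{Ruelle,Collet}. Call the intervals $G^{-k}([j\pi,(j+1)\pi])$ the cells of level $k$. Each consists of $N$ cells of level $k+1$. Since $G^{-1}$ is a contraction and $\ln G'$ is Lipschitz, $(G^{-k})'$ varies by a factor bounded independently of $k$ on intervals of bounded length. Thus adjacent cells of one level have comparable lengths, as do a cell and its parent.

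Let $z_k(q)$ be the sum of the $q$th powers of the lengths of the level-$k$ cells in $[0,\pi]$. By symmetry, the cells in every $[j\pi,(j+1)\pi]$ are congruent to those in $[0,\pi]$. The distortion bound therefore gives $z_{k+k'}\asymp z_kz_{k'}$, and sub- and supermultiplicativity give
\begin{equation}
z_k(q)\asymp N^{-k\tau(q)}
\label{zk}
\end{equation}
for some $\tau(q)$. Here $-\tau(q)\ln N$ is the topological pressure of $-q\ln G'$, which for a smooth expanding circle map is convex and real analytic in $q$ \cite{Ruelle}.

By Lemma 5(ii), the angle $\theta$ of $J_1$ is a diffeomorphic function of $T\in W$. Also, $J_{n+1}$ is a function of $\cos G^n(\theta)$ with nonzero derivative. The reversal temperatures of $J_{n+1}$ thus correspond exactly to the endpoints of level-$n$ cells, and the gaps are comparable to the cell lengths. The image of $W$ contains a cell of some fixed level, so the number $L$ of gaps obeys $L\asymp N^n$.

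Let $N^r\le l<N^{r+1}$ and $k=n-r$. A box of $l$ cells of level $n$ overlaps at most $N+1$ cells of level $k$, and contains a cell of level $k+1$. Its length is therefore comparable to that of any level-$k$ cell it overlaps. Each level-$k$ cell overlaps at most two boxes. The complete boxes cover at least half of the $L$ cells, so their union contains a cell of a level independent of $n$ and $l$. It follows that $Z(q,l)\asymp z_k(q)$. Since $N^{-k}\asymp l/L$, Eq.~(\ref{zk}) gives Eq.~(\ref{scaling}).

As $l/L\to0$, the convex functions $\ln Z(q,l)/\ln(L/l)$ converge pointwise to the differentiable function $-\tau(q)$. Their derivatives converge as well, which gives the limits for $M_\alpha$ and $M_f$.

\textit{Comparison with the signal.} Label each level-$k$ cell in $[0,\pi]$ by its itinerary $i_1,\dots,i_k$ through the intervals $[\theta_{i-1},\theta_i]$, angles being taken up to sign and modulo $2\pi$. Each itinerary occurs once. The length of the cell is $\pi/(G^k)'(\theta)$ at some point $\theta$ of it. Each factor $G'$ equals the corresponding $1/p_i$ within $e^{\pm\eta}$, except when the orbit is within $\delta$ of a corner. At those steps the ratio is bounded above and below independently of $\delta$.

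The corners are mapped into the invariant set $\pi\Z$, which is at a positive distance from the corners, and $G'$ is bounded independently of $\delta$. So exceptional steps are at least $s(\delta)$ iterations apart, where $s(\delta)\to\infty$ as $\delta\to0$. Consequently
\[
\Big|\ln|\text{cell}|-\sum_{j=1}^k\ln p_{i_j}\Big|\le k\Big(\eta+\frac{C}{s(\delta)}\Big)+C ,
\]
with $C$ independent of $k$ and $\delta$. Sum the $q$th powers of the lengths over all itineraries and let $k\to\infty$. For small $\eta$ and $\delta$ this gives Eq.~(\ref{match}).
\end{proof}

\begin{proof}[Proof of Theorem 4]
By Eq.~(\ref{zk}), $\tau(0)=-1$ and $\tau(1)=0$, and the slopes of $\tau$ lie between $\log_N\min G'>0$ and $\log_N\max G'$. Since $M_f$ is the negative of an entropy, $q\tau'-\tau\ge0$. By Legendre duality, $f(\alpha)=\inf_q[q\alpha-\tau(q)]$, on the closure of the range of $\tau'$, is a concave spectrum with $\tau_f=\tau$.

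Conversely, let $f$ be given. Choose a grid $\alpha_1,\dots,\alpha_s$ containing a maximizer of $f$ and a maximizer of $f-\alpha$. Make it so fine that $\tau_*(q)=\min_j[q\alpha_j-f(\alpha_j)]$ is within $\varepsilon(1+|q|)/3$ of $\tau_f(q)$. For large $X$, form a signal in which the value $X^{-\alpha_j}$ occurs $\lceil X^{f(\alpha_j)}\rceil$ times. Since $f\ge0$,
\[
X^{-\tau_*(q)}\le\sum_ia_i^q\le2s\,X^{-\tau_*(q)} .
\]
The cases $q=0$ and $q=1$ give $X\le N\le2sX$ and $1\le\sum a_i\le2s$. Hence, uniformly in $q$,
\[
-\log_N\sum_ip_i^q=\tau_*(q)+O\Big(\frac{1+|q|}{\ln X}\Big).
\]
Take $X$ large and apply Theorem 3 with accuracy $\varepsilon/3$.
\end{proof}

\end{document}
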